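\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thme}{Theorem}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ASe}{\mathcal H^{\mathrm{aff}}_{\mathcal C\ell}}
\newcommand{\ui}{{\underline i}}
\newcommand{\uj}{{\underline j}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
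\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Hecke-Clifford algebras and real unitary groups]{Degenerate Affine Hecke-Clifford Algebras and Tilting Modules for Real Unitary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a category of half-integral modules for the degenerate affine Hecke-Clifford algebra (AHCA) is Ringel dual to a category of Harish-Chandra modules for the ordinary Lie groups $U(m,m)$. As a consequence, the characters of all simple half-integral AHCA modules are determined by tilting multiplicities for these groups. We also show that these multiplicities encode arbitrary quartic Diophantine equations. Our main tool is a category of Soergel modules attached to perfect matchings.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The ground field is $\C$, and $\N=\Z_{\ge0}$. Nazarov's degenerate affine Hecke-Clifford algebra $\ASe(d)$ \cite{N} is generated by the symmetric group $S_d$, a Clifford algebra, and commuting elements $x_1,\ldots,x_d$. It is to the spin representations of $S_d$ what the degenerate affine Hecke algebra is to the linear ones. Write the eigenvalues of the $x_k^2$ as $a(a+1)$. By \cite{KKT}, finite dimensional modules behave as in type $A$, with two exceptions: the \emph{integral} modules ($a\in\Z$), which have type $B_\infty$, and the \emph{half-integral} modules ($a\in\Z+\frac12$), which have type $C_\infty$.

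The basic problem is to find the characters of the simple modules. In type $A$, the functor of Arakawa and Suzuki \cite{AS} transfers it to the Lie algebra $\mathfrak{gl}_n$. Hill, Kujawa and Sussan \cite{HKS} built an analogous functor for the AHCA and used it to classify the simple integral modules. Its source, however, is category $\mathcal O$ for the superalgebra $\q(n)$, whose characters are no better understood. Following Leclerc \cite{Le}, one might expect canonical bases to give the answer. Brundan and Davidson \cite{BD} showed that the half-integral blocks for $\q(n)$ are governed instead by Webster's orthodox basis \cite{We}, for which no elementary algorithm is known. They also recorded examples of Tsuchioka in which the canonical basis has negative coefficients.

In this paper we find a partner for the half-integral theory which is an ordinary reductive Lie group. Call a half-integral module \emph{rooted} if $x_1^2+\frac14$ acts nilpotently on it. Rooted modules split into blocks, indexed by sequences $\nu=(\nu_1,\nu_2,\ldots)$ in $\N$ with finite even sum $2m$. The block $\nu$ is described by a complete algebra $\widehat A_\nu$, see $\S$\ref{SS:rooted}. Let $\Pi_\nu$ be the set of multisets of $m$ pairs $(a,b)$, $a\le b$, in which each integer $a$ occurs $\nu_a$ times in all.

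Now let $\cC_\nu$ be the category of locally finite length $(\g,K)$-modules for $U(m,m)$ whose generalized infinitesimal character has $\nu_a$ coordinates equal to $a$. These coordinates are integers, whereas those of a finite dimensional module lie in $\Z+\frac12$. The simple objects of $\cC_\nu$ are indexed by $\Pi_\nu$. Each $\pi\in\Pi_\nu$ also gives a costandard module $\nabla(\pi)$, which is an infinite self-extension of a principal series. A module $T$ is \emph{tilting} if it has a finite filtration by costandard modules and $\Ext^1(T,\nabla(\pi))=0$ for all $\pi$.

\begin{thme}
The indecomposable tilting modules $T(\pi)$ of $\cC_\nu$ are indexed by $\Pi_\nu$. There is a tilting module, containing each of them as a summand, whose endomorphism algebra is $\widehat A_\nu$. That is, $\widehat A_\nu$ is the Ringel dual of $\cC_\nu$.
\end{thme}

Let $D(\pi)$ be the simple rooted module corresponding to $T(\pi)$. Characters are linear combinations of words. Write $\cdot$ for concatenation and $*$ for the shuffle product, and put
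\[
h_{ab}=[0]\cdot\big([1,\ldots,a-1]*[1,\ldots,b-1]\big).
\]
These are the type $C$ counterparts of the double segments in \cite{Le,HKS}. For $\sigma\in\Pi_\nu$, let $h_\sigma$ be the shuffle product of the $h_{ab}$ over the pairs of $\sigma$.

\begin{thme}
The characters of the simple rooted modules are given by the unitriangular system
\[
h_\sigma=\sum_{\pi\in\Pi_\nu}\big(T(\pi):\nabla(\sigma)\big)\ch D(\pi)\qquad(\sigma\in\Pi_\nu).
\]
They determine the characters of all simple half-integral modules.
\end{thme}

In category $\mathcal O$, tilting multiplicities are values of Kazhdan-Lusztig polynomials \cite{S2}. The multiplicities above have an arithmetic nature, although we are in characteristic zero. Let $s_\lambda$ and $p_j$ denote the Schur functions and power sums.

\begin{thme}
To any partitions $\lambda,\kappa^1,\ldots,\kappa^r$ with $|\lambda|=2+\sum|\kappa^j|$, one can explicitly attach a composite $\Theta$ of translation functors, labels $\pi_0$ and $\pi$, and a word $\ui$, such that the following are equivalent:
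\begin{enumerate}
\item $T(\pi)$ is a summand of $\Theta T(\pi_0)$;
\item $\ui$ occurs in $\ch D(\pi)$;
\item $s_\lambda$ has a nonzero coefficient in $p_2s_{\kappa^1}\cdots s_{\kappa^r}$.
\end{enumerate}
Moreover, for each nonzero integer polynomial $f$ of degree at most four in $g$ variables, there is a family of such data, indexed by $n\in\N^g$, for which these conditions fail exactly when $f(n)=0$. The Frobenius coordinates of $\lambda$ in this family are affine linear in $n$.
\end{thme}

In particular, no algorithm decides whether (1), or (2), holds throughout such a family.

We do not treat the integral modules, and we know no real group which plays this role for them. The second theorem identifies two sets of multiplicities; it is not a closed formula for either.

Functors from real groups to degenerate affine Hecke algebras of type $A$ were constructed in \cite{CT,CW}, and Fujita \cite{F} used tilting modules to study the Arakawa-Suzuki functor. Ionov and Yun \cite{IY} studied tilting sheaves on the orbits of a real group in its flag variety. Those are different objects, and their stalks are given by Lusztig-Vogan polynomials. Our functor $\V$ is modeled on Soergel's \cite{S1}, and the proof that it is fully faithful follows an idea of \cite{BBM}. For other uses of Soergel modules in the theory of real groups, see \cite{BV,LR}. Hecke modules on perfect matchings are studied in \cite{Mar}. The construction in the third theorem adapts the one by which Williamson \cite{Wi} realized Schubert calculus as torsion. What is new here is a source of signs, which lets the resulting integers vanish.

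The paper is organized as follows. Section \ref{S:AHCA} reviews half-integral modules and reduces their characters to the rooted case. Section \ref{S:Soergel} realizes the rooted blocks by modules over polynomial rings. Section \ref{S:HC} develops tilting theory for $U(m,m)$, and section \ref{S:duality} proves the first two theorems. The third is proved in section \ref{S:arith}.

\section{The Degenerate Affine Hecke-Clifford Algebra}\label{S:AHCA}

\subsection{Half-Integral Modules}
We use the presentation of $\ASe(d)$ in \cite[$\S3.1$]{HKS}. A finite dimensional supermodule $M$ is half-integral if all eigenvalues of the $x_k^2$ have the form $i^2-\frac14$, $i\in\N$. It is then the sum of its generalized eigenspaces $M_\ui$, $\ui\in\N^d$.

Put
\[
\rho_0(u,t)=u^2-t,\qquad \rho_a(u,t)=u-t\quad(a\ge1).
\]
Let $R_d$ be the quiver Hecke algebra of type $C_\infty$ \cite{R1} with vertices $\N$, polynomials $Q_{a,a+1}(t,u)=\rho_a(u,t)$, and $Q_{ab}=1$ for $|a-b|>1$. It is generated by idempotents $e(\ui)$, dots and crossings. An anti-involution fixes these generators, so we identify $R_d$ with its opposite.

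By \cite{KKT} (see also \cite[$\S3$]{BD}), half-integral supermodules are equivalent to finite dimensional supermodules over the purely even algebra $R_d$ on which the dots are nilpotent. If $M$ corresponds to $M'$, then $\dim M_\ui=2^d\dim e(\ui)M'$. We therefore work with $R_d$, and all simple modules are understood to have nilpotent dots. Set $\ch M'=\sum_\ui\dim(e(\ui)M')\,\ui$. The characters of the simple modules are linearly independent.

\subsection{Rooted Modules}\label{SS:rooted}
Rooted modules correspond to modules over
\[
A=\bigoplus_d R_d\big/\big(e(\ui):i_1\ne0\big).
\]
If a word has $\beta_a$ letters equal to $a$, its \emph{type} is the sequence
\[
\nu_1=2\beta_0-\beta_1,\qquad\nu_a=\beta_{a-1}-\beta_a\quad(a\ge2).
\]
Then $A=\bigoplus A_\nu$. Let $\widehat A_\nu$ be the completion of $A_\nu$ along its grading. In any fixed degree, $A_\nu$ agrees with the corresponding block of the cyclotomic quotient $R^{\ell\Lambda_0}$ once $\ell\gg0$.

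\begin{lem}\label{L:count}
The algebra $A_\nu$ has $|\Pi_\nu|$ simple modules.
\end{lem}
\begin{proof}
Let $\beta=\sum\beta_a\alpha_a$. By \cite{LV,KK}, the number is the multiplicity of the weight $\ell\Lambda_0-\beta$ in the integrable module $V(\ell\Lambda_0)$, for $\ell\gg0$. This is the multiplicity of $-\beta$ in $U(\n^-)/\sum_{a\ge1}U(\n^-)f_a$. By the PBW theorem, it counts multisets of positive roots involving $\alpha_0$ with sum $\beta$. These roots are $\alpha_0+(\alpha_1+\cdots+\alpha_{a-1})+(\alpha_1+\cdots+\alpha_{b-1})$, $1\le a\le b$.
\end{proof}

\subsection{The Mackey Relations}\label{SS:Mackey}
Let $F_a$ be the induction functor on $A$-modules which appends the letter $a$. Let $E_a$ be its right adjoint, with unit $\eta$ and counit $\ep$. Dots and crossings give transformations $t:F_a\to F_a$ and $\tau:F_aF_b\to F_bF_a$. Define
\[
\varsigma=E_aF_b\ep\circ E_a\tau E_a\circ\eta F_bE_a:\;F_bE_a\longrightarrow E_aF_b.
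\]
On modules of type $\nu$, the following maps are isomorphisms.
\begin{enumerate}
\item[(M1)] The map $\varsigma:F_bE_a\to E_aF_b$, for $a\neq b$.
\item[(M2)] The map $(\varsigma,\eta,t\eta,t^2\eta,\ldots):F_0E_0\oplus\id^{\oplus\N}\to E_0F_0$.
\item[(M3)] For $a\ge1$ and $n=\nu_a-\nu_{a+1}$, the map
\begin{align*}
(\varsigma,\eta,\ldots,t^{n-1}\eta)&:F_aE_a\oplus\id^{\oplus n}\to E_aF_a&&\text{if }n\ge0,\\
(\varsigma,\ep,\ldots,\ep t^{-n-1})&:F_aE_a\to E_aF_a\oplus\id^{\oplus(-n)}&&\text{if }n\le0.
\end{align*}
\end{enumerate}
Indeed, for cyclotomic quotients, (M1) and the analogue of (M3) at every vertex are the main result of \cite[$\S5$]{KK}, see also \cite[$\S3.2$]{Ka}. They are isomorphisms of graded bimodules, and we let $\ell\to\infty$ one degree at a time.

\subsection{Reduction to Rooted Modules}
Write $F_\ui=F_{i_d}\cdots F_{i_1}$, and let $E_\ui$ be its right adjoint.

\begin{prp}\label{P:reduction}
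For each simple $R_d$-module $M$ there are simple rooted modules $D,D'$ with $\dim e(\ui)M=[E_\ui D':D]$ for all $\ui$. Hence the characters of the simple rooted modules determine $\ch M$.
\end{prp}
\begin{proof}
Choose $N$ larger than all letters in $\ch M$, and consider the subalgebra $\mathfrak{sp}_{2N}$ with vertices $0,\ldots,N-1$. Then $M$ is a module for a cyclotomic quotient $R^\Lambda$ of this type. Let $\ell\gg0$. By the symplectic branching rule, the $\mathfrak{sp}_{4N}$-module of highest weight $(\ell^{2N})$ contains the $\mathfrak{sp}_{2N}$-module $V(\Lambda)$. The simple $R^{\ell\Lambda_0}$-modules form the crystal of $V(\ell\Lambda_0)$ \cite{LV}. So one of them, $D$, has $\mathfrak{sp}_{2N}$-weight $\Lambda$ and satisfies $E_aD=0$ for $a<N$.

For the rest of the proof, use the functors for $R^{\ell\Lambda_0}$, and only letters less than $N$. Consider the Serre subcategory generated by the $F_\ui D$. By the Mackey relations it is stable under $E_a$ and $F_a$. Moreover, $D$ is its only simple object of weight $\Lambda$. Let $P$ be the projective cover of $D$ in this subcategory. The $F_\ui P$ are projective there, because the $E_a$ are exact.

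We apply Rouquier's theorem on objects killed by all $E_a$ (\cite[$\S5.1$]{R1}, \cite[$\S4$]{R2}). It states that
\[
\End\Big(\bigoplus_\ui F_\ui P\Big)\cong\widetilde R^\Lambda\otimes_{Z_\Lambda}\End(P),
\]
where $\widetilde R^\Lambda$ is the cyclotomic quotient with generic cyclotomic polynomials and $Z_\Lambda$ is the ring of their coefficients. The dots are nilpotent, so the quotient of this algebra by the radical of $\End(P)$ is $R^\Lambda$. Therefore $M\cong\bigoplus_\ui\Hom(F_\ui P,D')$ for some simple $D'$. Finally, $\dim\Hom(F_\ui P,D')=[E_\ui D':D]$.
\end{proof}

\section{Soergel Modules for Matchings}\label{S:Soergel}

\subsection{The Category $\cS$}
For a composition $\nu$ of $2m$, with zero parts allowed, let $\cP_\nu=\C[t_1,\ldots,t_{2m}]^{S_\nu}$. This ring is freely generated by the coefficients of the monic polynomials $c_a(u)=\prod(u-t_j)$, where $j$ runs over the $a$th block of $\nu$. Say that $\nu$ \emph{refines} $\nu'$ if $S_\nu\subseteq S_{\nu'}$. In this case $\cP_\nu$ is a free Frobenius extension of $\cP_{\nu'}$. Put
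\[
M_m=\C[t_1,\ldots,t_{2m}]/(t_1+t_2,\;t_3+t_4,\;\ldots,\;t_{2m-1}+t_{2m}).
\]
Let $\cS$ be the smallest class of graded modules which contains every $M_m$ and is closed under restriction and extension of scalars along refinements, shifts, finite sums and summands. Homomorphisms need not preserve the grading.

\subsection{The Functors}
Put $c_0=0$. For a $\cP_\nu$-module $B$ and $a\ge0$, define
\[
F_aB=B[t]/c_a(t)B[t].
\]
Make this a module for a new composition by replacing $c_{a+1}(u)$ with $c_{a+1}(u)\rho_a(u,t)$ and, if $a\ge1$, replacing $c_a(u)$ with $c_a(u)/(u-t)$. Thus $F_0$ creates two opposite roots in block $1$, and $F_a$ moves a root from block $a$ to block $a+1$. The right adjoint is
\[
E_aB=\Hom_{\cP_\nu}(C_a,B),\qquad C_a=\cP_\nu[t]\big/\big(\rho_a(u,t)\text{ divides }c_{a+1}(u)\big),
\]
where the ideal is generated by the coefficients of the remainder. The counit is $\ph\otimes g(t)\mapsto\ph(g)$.

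Define $\tau:F_aF_b\to F_bF_a$ by the formulae of the polynomial representation \cite[$\S3.2$]{R1}. Let $t$ and $t'$ be the variables of $F_a$ and $F_b$. If $a=b$, then $\tau$ is the divided difference. If $b=a+1$, it is multiplication by $\rho_a(t',t)$. Otherwise it is induced by the identity of $B[t,t']$.

These maps are well defined. The relations in $F_a^2B$ are generated by polynomials symmetric in $t,t'$. The relations in $F_aF_{a+1}B$ are $c_a(t)$ and $c_{a+1}(t')$, and those in $F_{a+1}F_aB$ are $c_a(t)$ and $c_{a+1}(t')\rho_a(t',t)$.

Let $B_\ui=F_\ui\C$, where $\C$ is the module for the zero composition. Since $F_a\C=0$ for $a\geq1$, the algebra $A$ acts on $\bigoplus B_\ui$.

\begin{lem}\label{L:inS}
The class $\cS$ is stable under each $F_a$. In particular, $B_\ui\in\cS$.
\end{lem}
\begin{proof}
For $a\ge1$, $F_a$ is an extension of scalars followed by a restriction. The module $F_0B$ is a summand of a restriction of the outer tensor product $M_1\boxtimes B$. The functor $M_1\boxtimes-$ commutes with restriction and extension, and sends $M_m$ to $M_{m+1}$.
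\end{proof}

\begin{lem}\label{L:Mackey}
These functors satisfy (M1)--(M3).
\end{lem}
\begin{proof}
Relation (M3) involves only blocks $a$ and $a+1$. It is the standard $\mathfrak{sl}_2$-action on the equivariant cohomology of Grassmannians (\cite[$\S5$]{CR}, \cite[$\S6$]{KL}).

For (M1), let $\ph\in E_aB$. If $b\ne a,a+1$, then $\varsigma(\ph\otimes f(t'))(g(t))=\ph(g)f(t')$. This is an isomorphism, because $F_b$ is tensoring with a free module, $E_a$ does not change $c_b$, and $F_b$ does not change $c_{a+1}$.

If $b=a+1$, then
\[
\varsigma(\ph\otimes f(t'))(g(t))=\ph\big(\rho_a(t',t)g(t)\big)f(t'),
\]
with $\ph$ extended linearly in $t'$. Let $C$ be the quotient of $\cP_\nu[t,t']$ by the condition that $(u-t')\rho_a(u,t)$ divides $c_b(u)$. The residue pairing for the monic polynomial $c_b(t')/\rho_a(t',t)$ identifies $F_bE_aB$ with $\Hom_{\cP_\nu}(C,B)$. The residue pairing for $c_b(t')$ identifies $E_aF_bB$ with the same space. Both $\ph\otimes f$ and its image under $\varsigma$ correspond to
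\[
h\longmapsto\ph\Big(\Res_{t'}\frac{h(t,t')f(t')\rho_a(t',t)}{c_b(t')}\Big).
\]
So $\varsigma$ is an isomorphism.

For (M2), write $c_1(u)=c^+(u^2)+uc^-(u^2)$ and $\mathfrak c=(c^+(t),c^-(t))$, so that $C_0=\cP_\nu[t]/\mathfrak c$. Then
\[
E_0F_0B=\Hom_{\cP_\nu[t']}(C,B[t']),\qquad C=\cP_\nu[t,t']/(t-t')\mathfrak c.
\]
The sequence $0\to C_0[t']\xrightarrow{\,t-t'\,}C\to\cP_\nu[t']\to0$ is exact and splits over $\cP_\nu[t']$. It gives an exact sequence
\[
0\to B[t']\to E_0F_0B\to F_0E_0B\to0,
\]
whose first map is $(\eta,t\eta,\ldots)$. Up to sign,
\[
\varsigma(\ph\otimes f)(g)=\ph\Big(\frac{f(t')g(t)-f(t)g(t')}{t-t'}\Big).
\]
The value of this homomorphism on $(t-t')g(t)$ is $\ph(g)f(t')$. So $\pm\varsigma$ is a section of the second map.
\end{proof}

\subsection{The Endomorphism Algebra}

\begin{thm}\label{T:End}
The action gives an isomorphism $A_\nu\cong\End_{\cP_\nu}(\bigoplus_\ui B_\ui)$, where $\ui$ runs over the words of type $\nu$.
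\end{thm}
\begin{proof}
Let $\Phi=(\bigoplus B_\ui)\otimes_A-$. Then $\Phi(Ae(\ui))=B_\ui$, and there are isomorphisms $\Phi F_a\cong F_a\Phi$ compatible with $t$ and $\tau$. By adjunction they induce maps $\xi_a:\Phi E_a\to E_a\Phi$. These are compatible with $\eta$ and $\ep$, hence with $\varsigma$.

We claim that, for each projective $P$, the module $E_aP$ is projective and $\xi_a$ is an isomorphism on $P$. All functors commute with direct sums, so we may take $P=Ae(\ui)$. For the empty word both sides vanish. Relations (M1)--(M3) obtain $E_aF_bP$ from $F_bE_aP$ by adding or removing copies of $P$. By Lemma \ref{L:Mackey} the same is true of $\Phi P$, compatibly with $\xi_a$. So the claim passes from $P$ to $F_bP$.

Now $\Phi$ identifies the map $\Hom(F_aP',P)\to\Hom(F_a\Phi P',\Phi P)$ with the map $\Hom(P',E_aP)\to\Hom(\Phi P',\Phi E_aP)$. By induction on the length of $\ui$, the map $\Hom(Ae(\ui),P)\to\Hom(B_\ui,\Phi P)$ is bijective for all projective $P$.
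\end{proof}

\subsection{Generic Ranks}
Let $\sigma\in\Pi_\nu$ have pairs $(a_i,b_i)$. Define
\begin{equation}\label{E:component}
\cP_\nu\longrightarrow\C[y_1,\ldots,y_m]
\end{equation}
by placing the root $y_i$ in block $a_i$ and the root $-y_i$ in block $b_i$. The kernels $\mathfrak p_\sigma$ are distinct primes of dimension $m$, and every module in $\cS$ is supported on the union of their zero sets. Let $\rk_\sigma B$ be the length of $B$ at $\mathfrak p_\sigma$. It is additive, and unchanged by completion.

At a general point of the zero set of $\mathfrak p_\sigma$, the $2m$ roots are distinct. Hence
\begin{equation}\label{E:rank}
\rk_\sigma F_aB=\sum\rk_{\sigma'}B,
\end{equation}
where the sum is over all ways to obtain $\sigma'$ from $\sigma$ by lowering one entry from $a+1$ to $a$ (if $a\ge1$), or by deleting one pair $(1,1)$ (if $a=0$).

\begin{lem}\label{L:rank}
The number $\rk_\sigma B_\ui$ is the coefficient of $\ui$ in $h_\sigma$. For each $\sigma$ there is a module $B\in\cS$ with $\rk_\sigma B=1$.
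\end{lem}
\begin{proof}
The first statement follows by iterating \eqref{E:rank}.

Polynomials are free over symmetric polynomials, so $F_c^j$ is a sum of $j!$ copies of a functor $F_c^{(j)}$. Let $(a,b)$ be the lexicographically smallest pair of $\sigma$, and let $k$ be its multiplicity. Remove these $k$ pairs to get $\sigma'$. By induction choose $B'$ with $\rk_{\sigma'}B'=1$, and put
\[
B=F_{b-1}^{(k)}\cdots F_a^{(k)}F_{a-1}^{(2k)}\cdots F_1^{(2k)}F_0^{(k)}B'.
\]
Apply \eqref{E:rank}, and consider the $k$ pairs of $\sigma$ which are finally deleted. Their entries lie between $a$ and $b$, and at most $k$ entries exceed $a$. If $a=b$, these pairs all equal $(a,b)$. If $a<b$, then $(a,a)\notin\sigma$, so each has exactly one entry equal to $a$; by minimality it again equals $(a,b)$. Every lowering is therefore forced, and $\rk_\sigma B=1$.
\end{proof}

\section{Harish-Chandra Modules for $U(m,m)$}\label{S:HC}

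\subsection{Principal Series}
Let $G=U(m,m)$, $\g=\mathfrak{gl}_{2m}$ and $K=U(m)\times U(m)$. Let $\cC$ be the category of $(\g,K)$-modules which are unions of finite length submodules with generalized infinitesimal characters in $\Z^{2m}/S_{2m}$. It is the sum of the categories $\cC_\nu$, where for the moment the parts of $\nu$ are indexed by $\Z$.

Let $HN$ be the Borel subgroup of $G$, and $\n$ the complexified Lie algebra of $N$. Here $H=(\C^\times)^m$ acts on $\C^{2m}$ by $z_1,\ldots,z_m,\bar z_m^{-1},\ldots,\bar z_1^{-1}$. The positive restricted roots are $e_i\pm e_j$ ($i<j$) and $2e_i$. We consider the characters
\[
\chi=\prod_iz_i^{a_i}\bar z_i^{-b_i},\qquad a_i,b_i\in\Z.
\]
The normalized principal series $I(\chi)$ has infinitesimal character $(a_1,\ldots,a_m,b_m,\ldots,b_1)$. The Weyl group $W$ permutes the pairs $(a_i,b_i)$ and swaps the entries of a pair. So its orbits are the elements of the sets $\Pi_\nu$.

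The real parameter of $\chi$ is $s(\chi)=(a_i-b_i)_i$, and $\chi$ is \emph{antidominant} if $s_1\le\cdots\le s_m\le0$. For an orbit $\pi$, let $s(\pi)$ be its antidominant real parameter and let $\|\pi\|$ be the length of $s(\pi)$. The \emph{exponents} of $H_j(\n,X)$ are its generalized $H$-eigenvalues, with the usual $\rho$-shift. We use the following standard facts.

\begin{enumerate}
\item[(H1)] If $\chi\in\pi$ is antidominant, then $I(\chi)$ has a simple socle $L(\pi)$, and its other composition factors $L(\sigma)$ have $\|\sigma\|<\|\pi\|$. The $L(\pi)$ are the distinct simple objects of $\cC$.
\item[(H2)] Homomorphisms from $X$ to a module induced from $HN$ are the same as $H$-homomorphisms from $H_0(\n,X)$, shifted by $\rho$, to the inducing module.
\item[(H3)] Each exponent of $H_0(\n,L(\sigma))$ has real parameter $s(\sigma)+\gamma$, where $\gamma$ is a nonnegative real combination of positive roots. The same holds for $H_1(\n,L(\sigma))$, with $\gamma\ne0$.
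\end{enumerate}

Here (H1) is the Langlands classification (\cite[Ch.~IV]{BW}, \cite[Chs.~VIII, XIV]{Kn}). No larger cuspidal parabolic occurs, since the discrete series of $U(k,k)$ have infinitesimal characters in $(\Z+\frac12)^{2k}$. The $R$-groups are trivial, since the stabilizer of $\chi$ is generated by reflections whose rank one principal series are irreducible, as recalled below. Fact (H2) is Casselman's reciprocity. The first part of (H3) is the bound on leading exponents in the Langlands classification, and the second follows from it by the vanishing theorem of Hecht and Schmid \cite[Proposition 2.32]{HS}.

We also need the rank one theory. For a long root, the principal series of $U(1,1)$ is irreducible, because $a_i-b_i\equiv a_i+b_i\pmod2$. For a short root $\alpha$, write $\chi(\alpha^\vee(z))=z^k\bar z^l$, so that $k+l=(s(\chi),\alpha)$. Call $\alpha$ \emph{bad} for $\chi$ if $k,l>0$. The corresponding principal series of $GL_2(\C)$ is reducible exactly when $\alpha$ or $-\alpha$ is bad. Call $\chi$ \emph{good} if no positive root is bad for it. Antidominant characters are good.

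\subsection{Costandard Modules}
Let $J(\chi)$ be induced from $\chi\otimes\C[\log|z_1|,\ldots,\log|z_m|]$, where $H$ acts on the second factor by translation. The operators $y_i=\frac12\partial/\partial\log|z_i|$ are endomorphisms of $J(\chi)$. The center of $U(\g)$ acts through the infinitesimal character with coordinates $a_i+y_i$ and $b_i-y_i$.

Let $\cC^{\le r}$ consist of the modules whose composition factors $L(\sigma)$ all have $\|\sigma\|\le r$. Define $\nabla(\pi)$ to be the injective hull of $L(\pi)$ in $\cC^{\le\|\pi\|}$.

\begin{lem}\label{L:J}
If $\chi\in\pi$ is good, then $J(\chi)$ is a finite sum of copies of $\nabla(\pi)$.
\end{lem}
\begin{proof}
First let $\chi$ be antidominant. By (H2), $\Hom(X,J(\chi))$ is dual to the generalized $\chi$-eigenspace of $H_0(\n,X)$. If this is nonzero for a simple $X$, then $X$ embeds in $I(\chi)$. So the socle of $J(\chi)$ is a finite multiple of $L(\pi)$.

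If $\chi$ is an exponent of $H_1(\n,L(\sigma))$, then $s(\sigma)=s(\chi)-\gamma$ with $\gamma\neq0$ as in (H3). Since $(s(\chi),\gamma)\le0$, we get $\|\sigma\|>\|\pi\|$. Therefore $\Hom(-,J(\chi))$ is exact on $\cC^{\le\|\pi\|}$. This category contains $J(\chi)$ by (H1), which proves the lemma in this case.

It remains to show that $J(\chi)\cong J(w\chi)$ when $\chi$ and $w\chi$ are both good. Let $\alpha>0$ with $w\alpha<0$. Then $\alpha$ is not bad for $\chi$, as $\chi$ is good, and $-\alpha$ is not bad for $\chi$, as $w\chi$ is good. So, along a reduced expression for $w$, each rank one principal series is irreducible. Normalize its intertwining operator to be the identity on a $K$-type of multiplicity one. Near a point of irreducibility this operator is holomorphic and invertible on every $K$-type, because the chosen $K$-type generates. Taking jets and inducing in stages gives the isomorphism.
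\end{proof}

A \emph{$\nabla$-flag} is a finite filtration with costandard subquotients. We have $\Ext^1(\nabla(\sigma),\nabla(\pi))=0$ when $\|\sigma\|\le\|\pi\|$. So a $\nabla$-flag of $X$ can be rearranged into \emph{layers}: each layer is a direct sum of modules $\nabla(\pi)$ with a common value of $\|\pi\|$, and these values increase from bottom to top. This filtration is functorial, since its terms are the largest submodules of $X$ in the categories $\cC^{\le r}$. It follows that the multiplicities $(X:\nabla(\pi))$ are well defined, and that summands of $X$ have $\nabla$-flags.

\begin{prp}\label{P:flags}
Tensoring with a finite dimensional $G$-module preserves the class of modules with a $\nabla$-flag. The injective hull of $L(\pi)$ in $\cC$ has a $\nabla$-flag with bottom layer $\nabla(\pi)$.
\end{prp}
\begin{proof}
It is enough to tensor $J(\chi)$, for antidominant $\chi$, with $\C^{2m}$ or its dual. The result is filtered by modules $J(\chi')$, where $\chi'$ differs from $\chi$ by $\pm1$ in a single entry. For each positive short root we have $(s(\chi'),\alpha)\le1$. So $\chi'$ is good, and Lemma \ref{L:J} applies.

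Next, let $\chi$ be an exponent of $H_0(\n,L(\pi))$. Choose a finite dimensional simple module $U$ with lowest weight $\mu$ so that the entries of $\chi\mu$ satisfy $a_1<\cdots<a_m<b_m<\cdots<b_1$. Then $\chi\mu$ is antidominant and has the largest norm in its block, so $J(\chi\mu)$ is injective in $\cC$. It is also an exponent of $H_0(\n,L(\pi)\otimes U)$. Hence $L(\pi)$ embeds in $J(\chi\mu)\otimes U^*$, which is injective and has a $\nabla$-flag. The injective hull of $L(\pi)$ is a summand of this module, and its socle determines its bottom layer.
\end{proof}

\subsection{Tilting Modules}
Recall that $T$ is tilting if it has a $\nabla$-flag and $\Ext^1(T,\nabla(\pi))=0$ for all $\pi$. By Proposition \ref{P:flags} and adjunction, translation functors preserve tilting modules.

\begin{lem}\label{L:unique}
Let $T$ be tilting with a local endomorphism ring. Then its top layer is a single $\nabla(\pi)$, and $T$ is a summand of every tilting module $T'$ which has $\nabla(\pi)$ in its top layer.
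\end{lem}
\begin{proof}
A map from $T$ lifts along any surjection whose kernel has a $\nabla$-flag. So $\End(T)$ maps onto the endomorphism ring of the top layer, which is therefore indecomposable. Let $p:T\to\nabla(\pi)$ and $p':T'\to\nabla(\pi)$ be the projections. Lifting gives maps $f:T\to T'$ and $g:T'\to T$ with $p'f=p$ and $pg=p'$. Then $p(1-gf)=0$. So $1-gf$ is not invertible, and hence $gf$ is.
\end{proof}

\section{A Lie-Theoretic Construction of the Rooted Blocks}\label{S:duality}

\subsection{The Functor $\V$}
Move the origin to the infinitesimal character of $\cC_\nu$. This identifies the completed center of $U(\g)$ with $\widehat\cP_\nu$, so $\cP_\nu$ acts on every object of $\cC_\nu$. If $\nu$ refines $\nu'$, there are translation functors $\theta^-:\cC_\nu\to\cC_{\nu'}$ and $\theta^+:\cC_{\nu'}\to\cC_\nu$. They are exact, biadjoint and $\cP_{\nu'}$-linear. The functors $\theta^-$ are transitive, and there is a natural $\cP_\nu$-linear isomorphism
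\begin{equation}\label{E:wall}
\theta^-\theta^+Y\cong\cP_\nu\otimes_{\cP_{\nu'}}Y.
\end{equation}
These statements hold for arbitrary $\g$-modules with the given generalized infinitesimal characters \cite[$\S\S1$--$3$]{BG}.

Let $\theta_0^\mp$ denote translation to and from the infinitesimal character $(0,\ldots,0)$. For $X\in\cC_\nu$ define the $\cP_\nu$-modules
\[
\mathsf VX=(\theta_0^-X)^K,\qquad\V X=(\mathsf VX)^*.
\]
Both functors are exact. By transitivity and \eqref{E:wall}, $\mathsf V$ turns $\theta^-$ into restriction and $\theta^+$ into extension of scalars. So does $\V$, since the extensions are Frobenius.

Filter the finite dimensional module which defines $\theta_0^-$ by its weights. Only one extremal weight contributes to $\theta_0^-J(\chi)$, so $\theta_0^-J(\chi)=J(1)$, compatibly with the $y_i$. Hence
\begin{equation}\label{E:VJ}
\V J(\chi)\cong\C[[y_1,\ldots,y_m]],
\end{equation}
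where $\cP_\nu$ acts through the map \eqref{E:component} for the orbit of $\chi$.

\begin{lem}\label{L:faithful}
Let $X,Y\in\cC_\nu$. Suppose $\mathsf V$ kills no nonzero quotient of $X$ and no nonzero submodule of $Y$. Then $\Hom(X,Y)\cong\Hom_{\cP_\nu}(\mathsf VX,\mathsf VY)$.
\end{lem}
\begin{proof}
Let $Q=U(\g)\otimes_{U(\mathfrak k)}\C$, and let $\m$ be the maximal ideal of the center at $(0,\ldots,0)$. By Harish-Chandra's theorems, $Q/\m^nQ$ has finite length and $Q^K\cong\C[y]^W$. The center maps onto $\C[y]^W$, since this ring is generated by the symmetric polynomials in $\pm y_1,\ldots,\pm y_m$.

Put $P_n=\theta_0^+(Q/\m^nQ)$. Then $\Hom(P_n,X)$ is the subspace of $\mathsf VX$ killed by $\m^n$. By \eqref{E:wall}, the algebra $\End(P_n)=\mathsf VP_n$ is a cyclic $\widehat\cP_\nu$-module, so it is generated by the identity. Thus the image of the map $P_n\to X$ attached to $v\in\mathsf VX$ is sent by $\mathsf V$ to $\cP_\nu v$. Taking sums, every $\cP_\nu$-submodule of $\mathsf VX$ has the form $\mathsf VX'$ with $X'\subseteq X$. This holds for every object $X$ of $\cC_\nu$.

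Apply it to the graph of a map $f:\mathsf VX\to\mathsf VY$. We obtain $\Gamma\subseteq X\oplus Y$ such that $\mathsf V$ kills the kernel and cokernel of $\Gamma\to X$. Both vanish by hypothesis, so $\Gamma$ is the graph of a lift of $f$. The lift is unique, because $\mathsf V$ kills the image of the difference of two lifts.
\end{proof}

\subsection{The Duality}
From now on the parts of $\nu$ are again indexed by positive integers. This is no restriction, as we may twist by a power of the determinant.

\begin{thm}\label{T:main}
For each word $\ui$ of type $\nu$ there is a tilting module $T_\ui\in\cC_\nu$ with $\V T_\ui\cong\widehat B_\ui$, and
\[
\End\Big(\bigoplus_\ui T_\ui\Big)\cong\widehat A_\nu.
\]
For each $\pi\in\Pi_\nu$ there is a unique indecomposable tilting module $T(\pi)$ with top layer $\nabla(\pi)$. It is a summand of some $T_\ui$, and every tilting module in $\cC_\nu$ is a finite sum of the $T(\pi)$.
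\end{thm}
\begin{proof}
Let $\chi$ have pairs $(1,2),(3,4),\ldots,(2m-1,2m)$. It is antidominant, and its orbit is the unique one of smallest norm in its block. So $J(\chi)$ is tilting, and all its composition factors are isomorphic. By \eqref{E:VJ}, $\V J(\chi)=\widehat M_m$. Hence $\mathsf V$ kills no nonzero submodule or quotient of $J(\chi)$.

Let $\mathcal T$ be the class obtained from $J(\chi)$ by the functors $\theta^\pm$, finite sums and summands. Its members are tilting. The functors $\theta^\pm$ preserve the kernel of $\mathsf V$, so by adjunction $\mathsf V$ kills no nonzero submodule or quotient of a member of $\mathcal T$. By Lemma \ref{L:faithful} and Matlis duality, $\V$ is a fully faithful contravariant functor on $\mathcal T$. Its image contains the completion of every module in $\cS$ for this value of $m$. Lemma \ref{L:inS} and Theorem \ref{T:End} now give the first statement.

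The algebra $\widehat A_\nu$ is finite over the complete local ring $\widehat\cP_\nu$, and it has $|\Pi_\nu|$ simple modules by Lemma \ref{L:count}. So the $T_\ui$ have $|\Pi_\nu|$ non-isomorphic indecomposable summands, all with local endomorphism rings. By Lemma \ref{L:unique} their top layers are distinct, and therefore exhaust the $\nabla(\pi)$. The same lemma splits some $T(\pi)$ off any nonzero tilting module, and we finish by induction on the length of a $\nabla$-flag.
\end{proof}

\begin{cor}
The bounded homotopy category of finitely generated projective $\widehat A_\nu$-modules is equivalent to that of finite sums of indecomposable injectives in $\cC_\nu$.
\end{cor}
\begin{proof}
By Proposition \ref{P:flags} and descending induction on $\|\pi\|$, we have $\Ext^j(T,\nabla(\pi))=0$ for $T$ tilting and all $j>0$. So both homotopy categories embed in $D^b(\cC_\nu)$. Each image is the triangulated subcategory generated by the $\nabla(\pi)$.
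\end{proof}

\subsection{Characters}
Let $D(\pi)$ be the simple $\widehat A_\nu$-module attached to the summand $T(\pi)$.

\begin{thm}\label{T:characters}
For $\sigma\in\Pi_\nu$ we have $h_\sigma=\sum_\pi(T(\pi):\nabla(\sigma))\ch D(\pi)$.
\end{thm}
\begin{proof}
By \eqref{E:VJ}, $\rk_\sigma\V\nabla(\pi)=0$ for $\pi\ne\sigma$. Hence
\[
\rk_\sigma\V T=(T:\nabla(\sigma))\,\rk_\sigma\V\nabla(\sigma)
\]
for every tilting module $T$. The second part of Lemma \ref{L:rank} forces $\rk_\sigma\V\nabla(\sigma)=1$. By the first part, $(T_\ui:\nabla(\sigma))$ is the coefficient of $\ui$ in $h_\sigma$. Finally, $T(\pi)$ occurs in $T_\ui$ with multiplicity $\dim e(\ui)D(\pi)$.
\end{proof}

The system is unitriangular with respect to $\|\cdot\|$. Together with Proposition \ref{P:reduction}, this proves the second theorem of the introduction.

\section{Tilting Modules and Diophantine Equations}\label{S:arith}

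\subsection{Chains}
A \emph{chain} is a sequence of compositions $\nu^0,\ldots,\nu^r$ of $2m$ such that $\nu^0$ has even parts and each step is a refinement or a coarsening. Start with the quotient of $\cP_{\nu^0}$ by the odd elementary symmetric functions of each block. This is the ring $\C[y_1^2,\ldots,y_m^2]^{S_{\nu^0/2}}$, a summand of the restriction of $M_m$. Extend and restrict scalars along the chain. The result is a commutative ring $B\in\cS$, generated by the symmetric functions of the blocks at all stages. It is a Frobenius extension of $\C[y]^W$.

Let $\pi_0\in\Pi_{\nu^0}$ consist of pairs of the form $(a,a)$. By \eqref{E:VJ}, $\V T(\pi_0)=\V\nabla(\pi_0)$ is the completion of the initial ring. So $\widehat B=\V\Theta T(\pi_0)$, where $\Theta$ is the composite of translation functors along the chain.

Call a set of the \emph{letters} $\pm y_1,\ldots,\pm y_m$ \emph{symmetric} if it is stable under negation. A \emph{path} $\gamma$ is a sequence of ordered set partitions of the letters, of shapes $\nu^0,\ldots,\nu^r$, which is compatible with the refinements and starts with symmetric blocks. It defines a homomorphism $B\to\C[y]$, $b\mapsto b(\gamma)$. Composing the usual traces of the successive extensions gives the Frobenius trace
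\[
\int_Bb=\sum_\gamma\frac{b(\gamma)}{e(\gamma)}.
\]
Here $e(\gamma)$ has a factor $y_i^2-y_j^2$ whenever $y_i$ lies in an earlier initial block than $y_j$. It has a factor $x-x'$ whenever a refinement separates two letters, placing $x$ before $x'$. We give each $y_i$ degree one.

\subsection{A Criterion for Summands}
Fix a \emph{small} chain of compositions of $2k$ which ends in $(2k)$. Mark $d\ge1$ of its stages, in order, with repetitions allowed. For a path $\gamma$, let $Y_j(\gamma)$ be the last block at the $j$th mark. Assume that $\sum_j|Y_j|$ equals the degree $\delta$ of $e(\gamma)$. Then
\[
\mathsf N=\sum_\gamma\frac1{e(\gamma)}\prod_{j=1}^d\prod_{x\in Y_j(\gamma)}x
\]
is a constant.

We build a \emph{large} chain, with $m=k+d$. Append $d$ parts equal to $2$ to the initial composition, and split them into singletons. Number these singletons as \emph{positions} $1,\ldots,2d$. The move $s_i$ merges positions $i,i+1$ and splits them again. The move $s_0$ merges the last block of the small chain with position $1$ and splits them again. Proceed in two phases.
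\begin{enumerate}
\item Perform the $\binom d2$ moves of a reduced word for the permutation which takes $(w_1,-w_1,\ldots,w_d,-w_d)$ to $(w_1,\ldots,w_d,-w_1,\ldots,-w_d)$.
\item Run through the small chain. At the $j$th mark, perform $s_0,s_1,\ldots,s_{d-j}$ in this order.
\end{enumerate}
The final composition is $\nu=(2k,1^{2d})$. Let $B$ be the ring of the large chain, and let $Z$ be the ring of the chain $(2k,2d),\nu$. Then $Z=\cP_\nu/I$ is cyclic, so $\widehat Z=\V T(\pi)$ for some $\pi$. The support of $Z$ shows that $\pi$ pairs the first block with itself and pairs position $i$ with position $2d+1-i$.

\begin{prp}\label{P:criterion}
The module $\widehat Z$ is a summand of $\widehat B$ if and only if $\mathsf N\ne0$.
\end{prp}
\begin{proof}
\emph{Step 1: the pairing.} Maps $Z\to B$ are elements of the annihilator $B[I]$. An element lies in $B[I]$ exactly when it vanishes on every path whose final first block is not symmetric. Since $B$ and $Z$ are Frobenius, maps $B\to Z$ also correspond to elements $b'\in B[I]$. The image $\langle b,b'\rangle\in Z$ of $b$ is defined by $\int_Z\langle b,b'\rangle z=\int_Bbb'z$ for all $z\in\cP_\nu$. So $\widehat Z$ is a summand if and only if $\langle b,b'\rangle$ is a nonzero constant for some homogeneous $b,b'\in B[I]$.

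Put $w_j=y_{k+j}$. Let $\omega$ be the set partition with first block $\{\pm y_1,\ldots,\pm y_k\}$ and with $w_d,\ldots,w_1,-w_1,\ldots,-w_d$ in positions $1,\ldots,2d$. It is the end of a unique path for $Z$, whose denominator we call $e_Z$. Distinct set partitions give linearly independent homomorphisms on $\cP_\nu$, so
\begin{equation}\label{E:pairing}
\langle b,b'\rangle(\omega)=e_Z\sum_{\gamma\text{ ends at }\omega}\frac{b(\gamma)b'(\gamma)}{e(\gamma)}.
\end{equation}

\emph{Step 2: the paths ending at $\omega$.} The second phase does not touch the last $d$ positions, so they hold $-w_1,\ldots,-w_d$ after the first phase. Join each $w_j$ to $-w_j$ by an arc. The arcs begin side by side, and after the first phase any two overlap. A move changes the relative position of at most one pair of arcs. So every move of the first phase exchanges its letters, and afterwards the first $d$ positions hold $w_1,\ldots,w_d$.

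Position $d$ is last touched by the moves at the first mark. So $w_1$ stays in position $1$ during $s_0$, and is then carried to position $d$. Repeating the argument, $w_j$ stays in position $1$ during the $j$th move $s_0$, and is then carried to position $d-j+1$. Thus the paths $\gamma$ ending at $\omega$ correspond to the paths $\bar\gamma$ of the small chain, and
\[
e(\gamma)=e(\bar\gamma)\,n(\gamma)\,e',\qquad n(\gamma)=\prod_j\prod_{x\in Y_j(\bar\gamma)}(x-w_j),
\]
with $e'$ independent of $\gamma$. The initial blocks contribute $2kd+d(d-1)$ to the degree of $e'$, the splitting into singletons contributes $d$, and the moves $s_i$ with $i\geq1$ contribute $d(d-1)$. The total is $2kd+\binom{2d}2=\deg e_Z$. Since $\deg n(\gamma)=\delta$, the pairing has degree $-2\delta$.

\emph{Step 3: divisibility.} Let $b\in B[I]$ be homogeneous, let $\gamma$ end at $\omega$, and let $x\in Y_j(\bar\gamma)$. Exchange the letters $x$ and $w_j$ at all stages after the merge in the $j$th move $s_0$. This gives a path $\gamma'$ whose final first block is not symmetric, so $b(\gamma')=0$. The two paths agree modulo $x-w_j$, so $x-w_j$ divides $b(\gamma)$. These linear forms are pairwise coprime, and hence $n(\gamma)$ divides $b(\gamma)$.

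In particular, $b(\gamma)=0$ if $\deg b<\delta$. If $\deg b=\delta$, then $b(\gamma)=c\,n(\gamma)$ with $c\in\C$. The constant $c$ does not depend on $\gamma$: when $y_1=\cdots=y_k=0$, all these paths coincide and $n(\gamma)$ remains nonzero.

\emph{Step 4: conclusion.} If $\langle b,b'\rangle$ is a nonzero constant, then $\deg b=\deg b'=\delta$ by Steps 2 and 3. For such elements, \eqref{E:pairing} becomes
\[
\langle b,b'\rangle=cc'\,\frac{e_Z}{e'}\sum_{\bar\gamma}\frac{n(\gamma)}{e(\bar\gamma)}=cc'\,\frac{e_Z}{e'}\,\mathsf N.
\]
Indeed, the terms of $n(\gamma)$ which involve some $w_j$ have degree less than $\delta$ in the other letters, so their traces vanish. Hence $\mathsf N\neq0$.

Conversely, let $b=\prod_j\prod_{x\in Y_j}(x-w_j')\in B$. Here $Y_j$ is the last block of the small chain just before the $j$th move $s_0$, and $w'_j$ is the variable in position $1$ just after it. This element vanishes on every path in which some move $s_0$ exchanges letters, so $b\in B[I]$. It has degree $\delta$ and $c=1$. Thus $\langle b,b\rangle$ is a nonzero constant when $\mathsf N\ne0$.
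\end{proof}

\subsection{Products of Schur Functions}

\begin{thm}\label{T:Schur}
Let $\lambda,\kappa^1,\ldots,\kappa^r$ be partitions with $|\lambda|=2+\sum|\kappa^j|$. For the data $\Theta,\pi_0,\pi,\ui$ constructed below, the following are equivalent:
\begin{enumerate}
\item $T(\pi)$ is a summand of $\Theta T(\pi_0)$;
\item $e(\ui)D(\pi)\ne0$;
\item $\langle s_\lambda,p_2s_{\kappa^1}\cdots s_{\kappa^r}\rangle\ne0$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $k=|\lambda|+1$, and let $\kappa^0$ be the complement of $\lambda$ in the $k\times k$ square. The small chain begins with $(2,2k-2)$, followed by $(2,k-2,k)$. For each $\kappa=\kappa^0,\ldots,\kappa^r$ in turn, perform the following loop on the last block. Split off singletons from its left side, one at a time. Mark the stage at which the last block has size $i$ exactly $\kappa_i-\kappa_{i+1}+1$ times if $i<k$, and $\kappa_k$ times if $i=k$. Then merge the $k$ singletons again. After the last loop, merge everything to $(2k)$.

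Number the letters of the block $x_1,\ldots,x_k$ from the right. The marks of one loop contribute $\prod_ix_i^{\kappa_i+k-i}$, and its splittings contribute a Vandermonde determinant to $e(\gamma)$. The sum over orderings is therefore $\pm s_\kappa$. Put $f=s_{\kappa^0}\cdots s_{\kappa^r}$. It has degree $k^2-2=2(k-1)+k(k-2)$, so the degree assumption holds, and
\[
\mathsf N=\pm\sum_{j=1}^k\sum_Y\frac{f(Y)}{\prod_{i\ne j}(y_j^2-y_i^2)\prod_{x\in Y,\;x'\notin Y\cup\{\pm y_j\}}(x'-x)}.
\]
Here $Y$ runs over the $k$-element sets of letters which avoid $\pm y_j$. Multiply the numerator and the denominator by $\prod_{x\in Y}(y_j^2-x^2)$. This product vanishes when $Y$ meets $\{\pm y_j\}$, so we may now sum over all $k$-element sets $Y$. By Lagrange interpolation,
\[
\sum_j\frac{\prod_{x\in Y}(y_j^2-x^2)}{\prod_{i\ne j}(y_j^2-y_i^2)}=\sum_iy_i^2-p_2(Y).
\]
Hence
\[
\mathsf N=\pm\sum_Y\frac{f(Y)\big(\sum_i y_i^2-p_2(Y)\big)}{\prod_{x\in Y,\;x'\notin Y}(x'-x)}.
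\]
This is the localization formula on the Grassmannian of $k$-planes in $\C^{2k}$. The term $\sum y_i^2$ contributes nothing, as $\deg f<k^2$. So $\pm\mathsf N$ is the coefficient of $s_{(k^k)}$ in $p_2f$, which is the number in (3). Proposition \ref{P:criterion}, applied to the large chain, shows that (1) and (3) are equivalent.

For (2), note that the ring $B$ of any chain has a multiple of the form $B_\ui$, after zeros are inserted in the final composition. Indeed, up to multiplicity, $F_0^j$ creates an initial block of size $2j$ when block $1$ is empty. The functor $F_a^j$ splits or shifts block $a$ when block $a+1$ is empty, and $F_a^{\nu_a}$ merges block $a$ into block $a+1$. Empty blocks can be produced wherever needed by shifting the later blocks. Take the final infinitesimal character of $\Theta$ to be the type of this word $\ui$. Then $T_\ui$ is a multiple of $\Theta T(\pi_0)$, so (1) and (2) are equivalent.
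\end{proof}

For example, if every $\kappa^j$ is a single box, the condition is that the character $\chi^\lambda$ of the symmetric group does not vanish on a transposition.

\subsection{Diophantine Equations}
Recall that a partition $\lambda$ is determined by its modified Frobenius coordinates $\alpha_i=\lambda_i-i+\frac12$ and $\beta_i=\lambda'_i-i+\frac12$, where $i$ runs along the diagonal. These are two sets of positive half-integers of equal size, and any two such sets occur.

\begin{cor}
Let $f\in\Z[n_1,\ldots,n_g]$ be nonzero of degree at most four. One can construct partitions $\lambda(n)$, $n\in\N^g$, whose Frobenius coordinates are the values of fixed affine linear functions of $n$, with the following property. For $\lambda=\lambda(n)$, $\kappa^1=(2,1)$ and $\kappa^2=\cdots=\kappa^r=(1)$, the conditions of Theorem \ref{T:Schur} hold if and only if $f(n)\ne0$. It is undecidable whether they hold for all $n$.
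\end{cor}
\begin{proof}
Since $s_{(2,1)}=\frac13(p_1^3-p_3)$, condition (3) reads $\chi^\lambda_{(2)}\ne\chi^\lambda_{(3,2)}$, where fixed points are omitted from cycle types. Put
\[
\mathrm{Ch}_\mu=\frac{|\lambda|!}{(|\lambda|-|\mu|)!}\,\frac{\chi^\lambda_\mu}{\chi^\lambda(1)},\qquad P_j=\sum_i\alpha_i^j-\sum_i(-\beta_i)^j.
\]
The character formula of Frobenius and the multiplication of class sums give (see \cite{IO})
\begin{gather*}
\mathrm{Ch}_{(2)}=P_2,\qquad\mathrm{Ch}_{(4)}=P_4-4P_1P_2+\tfrac{11}2P_2,\\
\mathrm{Ch}_{(2)}\mathrm{Ch}_{(3)}=\mathrm{Ch}_{(3,2)}+6\,\mathrm{Ch}_{(4)}+6(|\lambda|-2)\,\mathrm{Ch}_{(2)}.
\end{gather*}
So, when $P_2=0$, condition (3) is equivalent to $P_4\ne0$.

We now use Prouhet's device of finite differences. Consider the products $v_1v_2v_3v_4$, where $v_i=16l_i+2^{i-1}$ and $l_i\in\{0,n_1,\ldots,n_g\}$. By induction on the degree, they span the rational polynomials of degree at most four. So for some integer $c>0$ we can write
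\[
cf=\sum_{j=1}^J\epsilon_j\,v_{j1}v_{j2}v_{j3}v_{j4},\qquad\epsilon_j=\pm1.
\]
Let $u=1+\sum_{j,i}v_{ji}$, and form the $16J$ numbers
\[
\tfrac12+ju+\sum_{i\in S}v_{ji},\qquad1\le j\le J,\quad S\subseteq\{1,2,3,4\}.
\]
They are distinct for every $n\in\N^g$: different $j$ give disjoint ranges, and different $S$ give different residues modulo $16$. Take the $8J$ numbers with $\epsilon_j(-1)^{|S|}=1$ as the $\alpha_i$, and the others as the $\beta_i$. A fourth difference kills squares and sends fourth powers to $24v_1v_2v_3v_4$. Therefore $P_2=0$ and $P_4=24cf(n)$, as required.

Finally, no algorithm decides whether an integer polynomial of degree four has a zero in natural numbers \cite{Mat}.
\end{proof}

\section{Table of Notation}

\begin{center}
\begin{tabular}{ll}
Notation & First defined\\ \hline
$\Pi_\nu$, $\cC_\nu$, $h_\sigma$ & Section 1\\
$R_d$, $\rho_a$, $\ch$ & Section 2.1\\
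$A_\nu$, $\widehat A_\nu$ & Section 2.2\\
$F_a$, $E_a$, $\tau$, $\varsigma$ & Sections 2.3, 3.2\\
$\cP_\nu$, $c_a(u)$, $M_m$, $\cS$ & Section 3.1\\
$B_\ui$, $\rk_\sigma$ & Sections 3.2, 3.4\\
$I(\chi)$, $L(\pi)$, $\|\pi\|$ & Section 4.1\\
$J(\chi)$, $\nabla(\pi)$ & Section 4.2\\
$\theta^\pm$, $\mathsf V$, $\V$ & Section 5.1\\
$T_\ui$, $T(\pi)$, $D(\pi)$ & Sections 5.2, 5.3
\end{tabular}
\end{center}

\end{document}
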